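\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{construction}{\bf Construction}
\numberwithin{equation}{section}
\newcommand{\spn}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\title{\bf A complete intersection theorem for $r$-cross $t$-intersecting families of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1\le u\le r$, let $\cF_u$ be a family of partitions of an $n$-set into $k_u$ blocks, and let $k=\max k_u$. The families are $r$-cross $t$-intersecting if any $r$ partitions, one from each family, have $t$ blocks in common. Wen and Lv determined the maximum of $\prod|\cF_u|$, with and without a non-triviality condition, when $n-t$ is at least of order $(k-t)\log k$. We determine both maxima for all $r$ and $t$ and arbitrary uniformities, in a range that contains theirs and all $n\ge3k$. Stars need not be optimal in this range. The maximum is attained by threshold families of Ahlswede--Khachatrian type, and in the non-trivial problem the only further candidates are two Hilton--Milner type pairs for $r=2$. It follows that the product Erd\H{o}s--Ko--Rado theorem holds for $n\ge3k\log_2(t+1)$, which answers a question of Wen and Lv. The main tool is a compression that preserves the number of blocks.
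\end{abstract}

\section{Introduction}
We first fix some notation. Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$, and abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ to $A+i$ and $A-i$. A \emph{$k$-partition} of a set is a collection of $k$ disjoint non-empty subsets, its \emph{blocks}, that cover the set. The $k$-partitions of $[n]$ form the family $\spn{[n]}{k}$, whose size is the Stirling number $\spn nk$; we put $\spn nk=0$ for $k\le0$. For a partition $F$, let $\sigma(F)=\{i:\{i\}\in F\}$.

Let $r\ge2$ and $t\ge1$. A \emph{selection} from non-empty families $\cF_1,\ldots,\cF_r$ is a choice of one member $F_u$ from each. The families are \emph{$r$-cross $t$-intersecting} if $|F_1\cap\cdots\cap F_r|\ge t$ for every selection. They are \emph{trivial} if $|\cap_u(\cap\cF_u)|\ge t$, and \emph{non-trivial} otherwise. For partitions, these intersections count common blocks.

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} says that, for large $n$, the largest $t$-intersecting families of $k$-subsets of $[n]$ are the stars, which consist of all sets through $t$ fixed points. Hilton and Milner \cite{HM} began the study of non-trivial families. Ahlswede and Khachatrian \cite{AK96,AK97} solved both problems for all $n$. Their complete intersection theorem shows that, once stars cease to be optimal, one should require most points of a larger fixed set. For products of two families, the exact range of the star bound was found by Zhang and Wu \cite{ZW} and by Tanaka and Tokushige \cite{TT}. Recent advances for sets include a product Hilton--Milner theorem in that range \cite{WZ} and a complete theorem for $r$-wise $t$-intersecting families \cite{KS}.

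Partitions with an unrestricted number of blocks were treated by Ku and Renshaw \cite{KR} and by Blinovsky \cite{Bl}. For $k$-partitions, Erd\H{o}s--Ko--Rado theorems were proved by Erd\H{o}s and Sz\'ekely \cite{ES}, Kupavskii \cite{Kup}, and Wen and Lv \cite{WL1}. The last two authors also obtained the following product version, in which
$$L(k,t)=(t+1)+(k-t+1)\log_2\big((t+1)(k-t+1)\big).$$

\begin{theorem}[\cite{WL2}]\label{thmWL}
Let $k_1\ge\cdots\ge k_r\ge t+1$, $k_1\ge t+2$ and $n\ge L(k_1,t)$. If the families $\cF_u\subseteq\spn{[n]}{k_u}$, $u\in[r]$, are $r$-cross $t$-intersecting, then $\prod_u|\cF_u|\le\prod_u\spn{n-t}{k_u-t}$. Equality holds exactly when there is a $t$-set $T$ with $\cF_u=\{F\in\spn{[n]}{k_u}:T\subseteq\sigma(F)\}$ for all $u$.
\end{theorem}

In the same paper they solved the non-trivial problem for $n\ge2L(k_1,t)$ when $r=2$, and for $n\ge5-k_1+2k_1\log_2k_1$ when $r\ge3$. They asked \cite[Remark 1]{WL2} whether Theorem \ref{thmWL} holds for $n\ge Ck_1\log(t+1)$ with an absolute constant $C$. Their later theorem on spread families \cite{WL3} still needs $n-t$ of order $(k_1-t)\log k_1$ when applied to partitions. None of these product theorems reaches a range in which stars are beaten.

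We solve both product problems under the hypothesis
\begin{equation}\label{H}
n\ge k_1+2\max\{k_1-t,\ \log_2k_1\}.
\end{equation}
This holds whenever $n\ge3k_1$. It also holds in the range of Theorem \ref{thmWL}, because $L(k,t)-k\ge2+(k-t+1)\log_2k$. The optimal families are as follows.

\begin{construction}
Let $\bx=(x_1,\ldots,x_r)$ be a vector of non-negative integers with $s:=t+x_1+\cdots+x_r\le n$. Define
$$\cK_u(\bx)=\left\{F\in\spn{[n]}{k_u}:|\sigma(F)\cap[s]|\ge s-x_u\right\},\qquad \Phi(\bx)=\prod_{u=1}^r|\cK_u(\bx)|.$$
\end{construction}

Every selection from these families has $t$ common singletons. By inclusion-exclusion, with $a=s-x_u$,
$$|\cK_u(\bx)|=\sum_{j=a}^s(-1)^{j-a}\binom{j-1}{a-1}\binom sj\spn{n-j}{k_u-j}.$$
The zero vector gives the stars, and the unit vectors $\mathbf e_u$ give the families $\mathcal C$ and $\mathcal D$ of \cite{WL2}. Our first main result is a complete intersection theorem for products.

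\begin{theorem}\label{thm1}
Let $k_1\ge\cdots\ge k_r\ge t+1$ and assume \eqref{H}. The maximum of $\prod_u|\cF_u|$ over all $r$-cross $t$-intersecting families $\cF_u\subseteq\spn{[n]}{k_u}$ equals $\max_{\bx}\Phi(\bx)$.
\end{theorem}

The non-trivial problem needs one more construction, taken from \cite{WL2}.

\begin{construction}
For $k,\ell\ge t+2$, define
\begin{align*}
\mathcal A(k,\ell,t)&=\left\{F\in\spn{[n]}k:[t]\subseteq\sigma(F),\ \sigma(F)\cap[t+1,\ell]\ne\emptyset\right\},\\
\mathcal B(\ell,t)&=\left\{F\in\spn{[n]}\ell:[t]\subseteq\sigma(F),\text{ or }\sigma(F)=[\ell]-i\text{ for some }i\in[t]\right\}.
\end{align*}
\end{construction}

\begin{theorem}\label{thm2}
Let $k_1\ge\cdots\ge k_r\ge t+2$ and assume \eqref{H}. The maximum of $\prod_u|\cF_u|$ over all non-trivial $r$-cross $t$-intersecting families $\cF_u\subseteq\spn{[n]}{k_u}$ equals
\begin{itemize}
\item[\rm(i)] $\max_{\bx\ne\mathbf0}\Phi(\bx)$, if $r\ge3$;
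\item[\rm(ii)] the largest of $\max_{\bx\ne\mathbf0}\Phi(\bx)$, $|\mathcal A(k_1,k_2,t)||\mathcal B(k_2,t)|$ and $|\mathcal A(k_2,k_1,t)||\mathcal B(k_1,t)|$, if $r=2$.
\end{itemize}
\end{theorem}

Under \eqref{H}, the star bound thus holds exactly when $\bx=\mathbf0$ maximizes $\Phi$. The next theorem gives an explicit condition and answers the question of Wen and Lv.

\begin{theorem}\label{thm3}
In Theorem \ref{thmWL}, the condition $n\ge L(k_1,t)$ can be replaced by \eqref{H} together with
\begin{equation}\label{star}
n>t+(k_1-t)\log_2\left(3+(t+r)^{1/(r-1)}\right).
\end{equation}
In particular, it can be replaced by $n\ge3k_1\log_2(t+1)$.
\end{theorem}

Remarks \ref{remlog} and \ref{remsharp} show that the term $2\log_2k_1$ in \eqref{H} and the order of magnitude in \eqref{star} cannot be improved in general. We have not optimized the term $2(k_1-t)$. Theorems \ref{thm1} and \ref{thm2} give the exact maxima, but we classify all extremal families only in Theorem \ref{thm3}.

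Section \ref{sec2} reduces the problem to weighted families of sets, for every $n$. The splitting operation of Ku and Renshaw \cite{KR} plays this role for unrestricted partitions, but it changes the number of blocks, so a different compression is needed. Section \ref{sec3} solves the weighted problem and proves Theorem \ref{thm1}. It uses the generating set and pushing-pulling methods of Ahlswede and Khachatrian \cite{AK97,AK99}; related exchanges for two families appear in \cite{Borg,ZW,WZ}. Section \ref{sec4} proves Theorems \ref{thm2} and \ref{thm3}. As in \cite{FF,AK96}, we compress only while the families stay non-trivial, and then study the obstruction. The numerical estimates are proved in Section \ref{sec5}.

\section{Reduction to singletons}\label{sec2}
In this section we assume only that $n>k_1\ge\cdots\ge k_r\ge t+1$, and that the families $\cF_u\subseteq\spn{[n]}{k_u}$ are $r$-cross $t$-intersecting. The block containing the point $n$ is called the \emph{last block} of a partition.

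Fix $i\in[n-1]$. Suppose that $F$ has distinct blocks $A\ni i$ and $B\ni n$. We then write $F=(A,B,R)$, where $R=F\setminus\{A,B\}$, and put
$$F^i=(\{i\},\,(A\cup B)-i,\,R).$$
The members of a family $\cF$ that have this form with the same $R$ make up a \emph{fibre}. They all have the same union $U=A\cup B$. In each fibre choose a member $(A_0,B_0,R)$ with $|A_0|$ minimum, and replace every member $(A,B,R)$ of the fibre by
$$(A^*,\,U\setminus A^*,\,R),\qquad\text{where }A^*=(A\triangle A_0)+i.$$
Members whose last block contains $i$ are kept. Call the resulting family $C_i(\cF)$. The replacement is injective, so $|C_i(\cF)|=|\cF|$. It never alters a block that avoids $i$ and $n$.

\begin{lemma}\label{lemC}
The families $C_i(\cF_1),\ldots,C_i(\cF_r)$ are $r$-cross $t$-intersecting.
\end{lemma}
\begin{proof}
Consider a selection $(F_u)$ and its image. If $i$ lies in the last block of every $F_u$, nothing changes. If this holds for some but not all $u$, then the common blocks avoid $i$ and $n$, and they survive. So let $F_u=(A_u,B_u,R_u)$ for all $u$. We may assume $|\cap_uR_u|<t$. Then every selection from these $r$ fibres has a common block containing $i$ or $n$.

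Suppose that each fibre has one member. The images $F_u^i$ share $\{i\}$, which suffices if $|\cap_uR_u|=t-1$. Otherwise $|\cap_uR_u|=t-2$ and all pairs $(A_u,B_u)$ coincide, so the images also share their last block.

Suppose that some fibre has two members $(A,B,R)$ and $(A',B',R)$, where $|A|\le|A'|$. A selection from the other fibres must share $A$ or $B$, and must share $A'$ or $B'$. Since $A\ne A'$, $B\ne B'$ and $A'\cap B\ne\emptyset$, it shares $A$ and $B'$. Hence each other fibre has the single member $(A,B',R_u)$. It follows that $A\subsetneq A'$ and $|\cap_uR_u|=t-1$. The first fibre has no third member, as such a member would contain $A$ or $B'$. Now the image of $(A,B,R)$ contains $\{i\}$, and the image of $(A',B',R)$ has last block $(A\cup B')-i$. Both of these blocks belong to the image of every $(A,B',R_u)$.
\end{proof}

Call the families \emph{compressed} if no $C_i$ changes any of them. This means that $F^i\in\cF_u$ whenever $F\in\cF_u$ and $F^i$ is defined. Let $\psi$ be the total number of singleton blocks other than $\{n\}$ in the members of all the families. Every $C_i$ that changes a family increases $\psi$, so repeated application leads to compressed families.

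For $\cS\subseteq2^{[n]}$, let $\mu_u(\cS)$ be the number of $F\in\spn{[n]}{k_u}$ with $\sigma(F)\in\cS$. The weight $\mu_u(\{A\})$ depends only on $|A|$. It vanishes unless $|A|<k_u$, in which case we call $A$ \emph{$u$-small}. A \emph{system} is an $r$-cross $t$-intersecting tuple $(\cS_1,\ldots,\cS_r)$ in which $\cS_u$ is a non-empty family of $u$-small sets. Its \emph{weight} is $\prod_u\mu_u(\cS_u)$. Every system defines $r$-cross $t$-intersecting families of partitions whose product of sizes is this weight. The converse holds with one exception.

\begin{lemma}\label{lemT}
Let $\cF_1,\ldots,\cF_r$ be compressed. Then there are $r$-cross $t$-intersecting families $\cS_1,\ldots,\cS_r\subseteq2^{[n]}$ with $|\cap_u(\cap\cS_u)|\le|\cap_u(\cap\cF_u)|$ such that one of the following holds.
\begin{itemize}
\item[\rm(i)] For every $u$, the members of $\cS_u$ are $u$-small and $\mu_u(\cS_u)\ge|\cF_u|$.
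\item[\rm(ii)] We have $k_r<k_1$, and the assertion in {\rm(i)} holds whenever $k_u<k_1$. There is a $k_1$-set $Y$ such that $|\cF_u|=1$ and $\cS_u=\{Y\}$ whenever $k_u=k_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\sigma'(F)=\sigma(F)-n$. Call a selection $(F_u)$ \emph{critical} if $|\cap_u\sigma'(F_u)|<t$. We claim that in this case $|\cap_u\sigma'(F_u)|=t-1$ and all $F_u$ have the same last block. For each common block $A$ that is neither a singleton nor the last block, choose $i\in A$ and replace $F_1$ by $F_1^i\in\cF_1$. Afterwards the only common blocks are the singletons from $\cap_u\sigma'(F_u)$ and possibly the last block. So there are $t-1$ such singletons, and the last block is common. The last block of $F_2$ is disjoint from every $A$ above, so in fact no replacement was made. This proves the claim.

Call $F\in\cF_u$ critical if it occurs in a critical selection, and set
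$$\cS_u=\{\sigma(F):F\in\cF_u\text{ is not critical}\}\cup\{\sigma'(F)+n:F\in\cF_u\text{ is critical}\}.$$
By the claim, these families are $r$-cross $t$-intersecting.

For $S\subseteq[n-1]$, consider the members of $\cF_u$ with $\sigma'(F)=S$. Either none of them is critical, or all are. In the first case they are counted by $\mu_u(\cS_u)$. In the second case any of them can be put into a fixed critical selection, so they have the same last block $D$. If $|S|<k_u-1$, each of them has another non-singleton block. Moving $D-n$ into the first such block maps them injectively to partitions $F$ with $\sigma(F)=S+n$. Therefore $u$ satisfies the assertion in (i), unless $\cF_u$ has a critical member with $|\sigma'(F)|=k_u-1$. Call such an index \emph{exceptional}.

Let $u$ be exceptional, and let $(F_v)$ be a critical selection in which $S=\sigma'(F_u)$ has size $k_u-1$. Every $F_v$ consists of $D=[n]\setminus S$ and a partition of $S$. Thus $\cap_{v\ne u}\sigma'(F_v)$ lies in $S$ and has size $t-1$. Any member of $\cF_u$ therefore forms a critical selection with the other $F_v$, contains $D$, and so equals $F_u$. Moreover $k_v\le k_u$ for all $v$, with equality only if $F_v=F_u$, and then $v$ is exceptional too. The $F_v$ are not all equal, since $|S|\ge t$. This gives (ii), with $Y=S+n$.

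Finally, a point $j<n$ of $\cap_u(\cap\cS_u)$ gives a common block $\{j\}$. The index $r$ is not exceptional. By applying the maps $F\mapsto F^i$ we find a member of $\cF_r$ with $|\sigma'(F)|=k_r-1$. It is not critical and does not contain $\{n\}$, so $n\notin\cap\cS_r$.
\end{proof}

\section{The complete intersection theorem}\label{sec3}
From now on we assume \eqref{H}. Put
$$\lambda=2^{(n-t)/(k_1-t)}-3\ge5\qquad\text{and}\qquad\varepsilon=\lambda^{1-r}.$$
Let $W_u(a,x)$ be the number of $k_u$-partitions of $[n]$ in which $a$ prescribed points are singletons and $x$ other prescribed points are not. Lemma \ref{lemodds} states that
\begin{equation}\label{odds}
W_u(a,x+1)\ge\lambda W_u(a+1,x)\qquad\text{for }a\ge t-1\text{ and }0\le x\le k_1-t.
\end{equation}

For $i<j$, the \emph{shift} $\Delta_{ij}$ replaces a member $A$ with $j\in A$ and $i\notin A$ by $A-j+i$, unless that set is already present. Applied to all families of a system, it gives a system of the same weight, and repeated shifting gives a \emph{shifted} system, that is, one fixed by all shifts (see \cite{Fr}). We use two standard facts about a shifted family $\cS$.
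\begin{itemize}
\item[(S1)] The set $\cap\cS$ is an initial segment of $[n]$. So $|\cap\cS|<t$ if some member does not contain $[t]$.
\item[(S2)] For $i<j$, among the members of any given size, at least as many avoid $j$ as avoid $i$.
\end{itemize}

By \eqref{H}, every $u$-small set with at least $t$ points has positive weight. Hence a system of maximum weight, among all systems or among the non-trivial ones, is \emph{saturated}: no $u$-small set can be added to any $\cS_u$. In particular, $\cS_u$ is closed under taking $u$-small supersets. The \emph{extent} $s$ of such a system is the largest point that lies in an inclusion-minimal member of some $\cS_u$. A $u$-small set $A$ belongs to $\cS_u$ if and only if its \emph{trace} $A\cap[s]$ does.

\begin{proposition}\label{propmain}
Let $(\cS_u)$ be a shifted system with extent $s$ that satisfies one of the following.
\begin{itemize}
\item[\rm(a)] It has maximum weight among all systems.
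\item[\rm(b)] It has maximum weight among non-trivial systems, and for each $u$, some set not containing $[t]$ belongs to $\cS_u\cap2^{[s-1]}$ or to $\cS_v$ for some $v\ne u$.
\end{itemize}
Then there is a vector $\bx$ with $\sum_ux_u=s-t$ and $\max_ux_u\le\varepsilon s$ such that each $\cS_u$ consists of all $u$-small sets $A$ with $|A\cap[s]|\ge s-x_u$.
\end{proposition}
\begin{proof}
The case $s=t$ is clear, so let $s>t$. In case (b) we have $s\ge t+2$. Indeed, if $s=t+1$ and a member of $\cS_u$ does not contain $[t]$, then its trace is $[t+1]-i$ with $i\le t$. Shifting gives $[t]\in\cS_u$, so all members of the other families contain $[t]$, and (b) fails for $u$.

The \emph{level} of $A\subseteq[s]$ is $s-|A|$. The $u$-small sets with a given trace $A$ of level $x$ have total weight $W_u(s-x,x)$. The \emph{share} of a collection of traces in $\cS_u$ is the weight of the members with these traces, divided by $\mu_u(\cS_u)$. Call a trace $A\in\cS_u$ \emph{pivotal} if $s\in A$ and $A-s\notin\cS_u$.

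A \emph{conflict} is a selection of traces $A_u\in\cS_u$ with $|(\cap_uA_u)-s|<t$. In a conflict, $\cap_uA_u$ has size $t$ and contains $s$, and every $A_u$ is pivotal. The sets $[s]\setminus A_u$ are pairwise disjoint. Indeed, if $i\notin A_u\cup A_v$ with $u\ne v$, then replacing $A_u$ by $A_u-s+i\in\cS_u$ would leave only $t-1$ common points. So the levels in a conflict sum to $s-t$, and the level of $A_u$ is at most $|A_v|-t<k_1-t$.

By saturation, every pivotal trace lies in a conflict. A minimal member containing $s$ is pivotal, so conflicts exist and every family has pivotal traces. To \emph{push} a pivotal trace $A\in\cS_u$ means to add all $u$-small sets with trace $A-s$. By \eqref{odds}, this adds at least $\lambda$ times the weight of the members with trace $A$.

\medskip\noindent{\bf Step 1.} \emph{The pivotal traces of $\cS_u$ have share $\alpha_u\ge1-\varepsilon$ for every $u$.}

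Choose $u$ with $\alpha=\alpha_u$ minimum. Delete from $\cS_u$ all members with a pivotal trace, and push all pivotal traces of the other families. A selection with fewer than $t$ common points would come from a conflict, and no conflict survives the deletion. In case (b) the new families are non-trivial by (S1), because they still contain $\cS_u\cap2^{[s-1]}$ and every $\cS_v$ with $v\ne u$. Hence
$$(1-\alpha)(1+\lambda\alpha)^{r-1}\le1.$$
As $\alpha>0$, the weaker inequality $(1-\alpha)(1+\lambda\alpha)\le1$ gives $1+\lambda\alpha\ge\lambda$. Therefore $1-\alpha\le\lambda^{1-r}$.

Consequently, the traces avoiding $s$ have share at most $\varepsilon$ in each family. On the other hand, (S2) shows that at least a fraction $x/s$ of the traces of level $x$ in $\cS_u$ avoid $s$. In particular,
\begin{equation}\label{level}
\text{if the pivotal traces of level $x$ have share $\alpha$, then }x/s\le1-\alpha.
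\end{equation}

\noindent{\bf Step 2.} \emph{We have $(s-t)/s\le2/(3r-1)$.}

Let $r=2$, and take a conflict with levels $x$ and $y$. Let $\alpha$ be the share of the pivotal traces of level $x$ in $\cS_1$, and $\beta$ that of the pivotal traces of level $y$ in $\cS_2$. A conflict involves one of these two collections only if it involves both. So we may delete either one and push the other, and non-triviality is kept as in Step 1. This gives $(1-\alpha)(1+\lambda\beta)\le1$ and $(1-\beta)(1+\lambda\alpha)\le1$, whence $\alpha,\beta\ge1-1/\lambda\ge4/5$. By \eqref{level}, $s-t=x+y\le2s/5$.

Let $r\ge3$. Choose non-negative integers $y_1,\ldots,y_r$, as equal as possible, with sum $s-1-t$. Then $y_u+1\ge(s-t)/r$. Let $\cS_u'$ consist of the $u$-small sets with at least $s-1-y_u$ points in $[s-1]$. If none of these families is empty, they form a system, which is non-trivial in case (b) because $s\ge t+2$. So $\mu_u(\cS_u')\le\mu_u(\cS_u)$ for some $u$. If $A\in\cS_u$ is pivotal of level at most $y_u$, then $\cS_u'$ contains all $u$-small sets with trace $A$ or $A-s$. Such $A$ therefore have share at most $1/(1+\lambda)\le1/6$. So the traces of level greater than $y_u$ have share at least $1-\varepsilon-1/6>1/2$. Counting those that avoid $s$, we obtain
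$$\frac12\cdot\frac{s-t}{rs}\le\varepsilon\le5^{1-r}\le\frac1{r(3r-1)}.$$

\noindent{\bf Step 3.} \emph{Every $\cS_u$ is invariant under the permutations of $[s]$.}

Suppose not, and let $m\le s$ be least such that some family is not invariant under the permutations of $[m]$. Consider the orbits of this group on sets. Each $\cS_u$ is shifted and invariant under the permutations of $[m-1]$. So an orbit is contained in $\cS_u$, or is disjoint from it, or is \emph{partial}, meaning that $\cS_u$ contains exactly those of its sets that avoid $m$.

Let $A\in\cS_u$ lie in a partial orbit, and put $a=|A\cap[m]|$, so that $0<a<m$. We claim that $a\ge t$. Pick $i\in A\cap[m]$. By saturation, some selection from the other families has an intersection $X$ with $|(A-i+m)\cap X|<t$. Then $|A\cap X|=t$ and $m\notin X$. If $A\cap X$ had a point $j>m$, the set $A-j+m\in\cS_u$ would meet $X$ in only $t-1$ points. So $A\cap X\subseteq[m]$, and the claim follows. By Step 2, the ratio of the missing part of this orbit to the part present is
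$$\frac{a}{m-a}\ge\frac t{s-t}\ge\frac{3(r-1)}2.$$

Let $\beta_v$ be the proportion of $\mu_v(\cS_v)$ that lies in partial orbits. Those members avoid $m$, so $\beta_v\le\varepsilon$ by (S2) and Step 1. Choose $u$ with $\beta=\beta_u>0$ maximum. Complete all partial orbits of $\cS_u$, and delete all partial orbits of the other families. The result is a system, since the other families are now invariant under the permutations of $[m]$. It is non-trivial, since a completed orbit has no common point in $[m]$, and the sets $A$ and $A-j+m$ exclude common points $j>m$. The weight is multiplied by at least
$$\left(1+\tfrac32(r-1)\beta\right)\big(1-(r-1)\beta\big),$$
which exceeds $1$ because $0<(r-1)\beta\le1/5$. This is a contradiction.

\medskip
By Step 3, each $\cS_u$ has the stated form for some $x_u$, and its pivotal traces have level $x_u$. Any conflict shows that $\sum_ux_u=s-t$. Step 1 and \eqref{level} give $x_u\le\varepsilon s$.
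\end{proof}

We next remove the exception in Lemma \ref{lemT}.

\begin{lemma}\label{lemexc}
In case {\rm(ii)} of Lemma \ref{lemT}, there is a $(k_1-2)$-set $Z\subseteq Y$ with the following property. Let $\cS_u'$ consist of all $u$-small supersets of $Z$ if $k_u=k_1$, let $\cS_r'=\{A\in\cS_r:A\cap Y\subseteq Z\}$, and let $\cS_u'=\cS_u$ otherwise. Then $\binom{k_1}2\mu_r(\cS_r')\ge|\cF_r|$, and $(\cS_u')$ is a system of weight greater than $\prod_u|\cF_u|$.
\end{lemma}
\begin{proof}
Each member of $\cS_r$ has at most $k_1-2$ points, so it avoids two points of $Y$. Averaging gives a set $Z$ that satisfies the first inequality. The new families are clearly $r$-cross $t$-intersecting. By \eqref{H}, we have $\mu_1(\cS_1')=\spn{n-k_1+2}2=2^{n-k_1+1}-1>\binom{k_1}2$, whereas $|\cF_1|=1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.} Take families with maximum product and compress them. By Lemma \ref{lemexc}, case (i) of Lemma \ref{lemT} holds. After shifting, we have a shifted system of maximum weight with $\mu_u(\cS_u)=|\cF_u|$ for all $u$. By Proposition \ref{propmain}, its weight is $\Phi(\bx)$ for some $\bx$.\hfill$\square$

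\begin{lemma}\label{lemstar}
If $\lambda^{r-1}>t+r$, then every shifted system of maximum weight has extent $t$. Consequently $\prod_u|\cF_u|\le\prod_u\spn{n-t}{k_u-t}$ for all $r$-cross $t$-intersecting families $\cF_u\subseteq\spn{[n]}{k_u}$.
\end{lemma}
\begin{proof}
If $x=\max_ux_u\ge1$ in Proposition \ref{propmain}, then $x\le\varepsilon s\le\varepsilon(t+r)x<x$, which is absurd.
\end{proof}

\begin{remark}\label{remlog}
Let $r=2$, $k_1=t+2$ and $k_2=t+1$. One $k_1$-partition, together with the partitions obtained by merging two of its blocks, gives the product $\binom{k_1}2$. The only non-zero values of $\Phi$ are $\Phi(0,0)=2^{n-k_1+1}-1$ and $\Phi(0,1)=k_1-1$. So the conclusion of Theorem \ref{thm1} fails for $k_1<n\le k_1+2\log_2k_1-3$.
\end{remark}

\section{Non-trivial $r$-cross $t$-intersecting families}\label{sec4}
Until the proof of Theorem \ref{thm2} is complete, we assume $k_r\ge t+2$. Write
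$$N_u=\spn{n-t}{k_u-t}\qquad\text{and}\qquad N_u'=\spn{n-t-1}{k_u-t-1},$$
and let $M$ be the maximum claimed in that theorem. For every $u$,
\begin{equation}\label{Mlow}
M\ge\Phi(\mathbf e_u)=\big((t+1)N_u-tN_u'\big)\prod_{v\ne u}N_v'\ge N_u\prod_{v\ne u}N_v'.
\end{equation}

\begin{lemma}\label{lemtwo}
Let $Q\subseteq[r]$ with $|Q|\ge2$. For $v\in Q$, let $\cG_v$ be a family of $(k_v-t+1)$-partitions of a fixed $(n-t+1)$-set. If these families are $|Q|$-cross $2$-intersecting, then $\prod_{v\in Q}|\cG_v|\le\prod_{v\in Q}N_v'$. The same bound holds for $|Q|$-cross $(t+1)$-intersecting families $\cG_v\subseteq\spn{[n]}{k_v}$ whose members all contain $t$ fixed singletons.
\end{lemma}
\begin{proof}
The new parameters satisfy \eqref{H}, and $5^{|Q|-1}>2+|Q|$. So Lemma \ref{lemstar} gives the first statement. For the second, delete $t-1$ of the fixed singletons.
\end{proof}

\begin{lemma}\label{lemsys}
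Every non-trivial system has weight at most $M$.
\end{lemma}
\begin{proof}
Let $(\cS_u)$ be a non-trivial system of maximum weight. We first show that it can be taken to be shifted. Apply shifts as long as they preserve non-triviality, and suppose that we reach a shift $\Delta_{ij}$ that destroys it. This shift can add only $i$ to the common intersection, and it cannot enlarge that intersection if $i$ or $j$ is already common. So, after relabelling, the common intersection is $[t-1]$ and every member contains $t$ or $t+1$. By saturation, each $\cS_u$ contains all $u$-small supersets of $[t+1]$, including $[t+1]$ itself.

We claim that some $\cS_u$ has both a member avoiding $t$ and a member avoiding $t+1$. There are $A\in\cS_u$ avoiding $t$ and $B\in\cS_v$ avoiding $t+1$, and we may assume $u\ne v$. Then $r=2$, since $A\cap B\cap[t+1]=[t-1]$. If $\cS_v$ has no member avoiding $t$, then $[t]\in\cS_u$ by saturation. So one of $\cS_u$ and $\cS_v$ is as claimed; say it is $\cS_u$.

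Now apply all shifts $\Delta_{ij}$ with $t+1<i<j$. They preserve the properties just found, so the system stays non-trivial and saturated. Afterwards $\cS_u$ contains all sets $[k_u]-j$ with $t\le j\le k_u$. These sets form a shifted family with intersection $[t-1]$. They survive all further shifts, so we may assume that the system is shifted. Let $s$ be its extent.

If condition (b) of Proposition \ref{propmain} holds, the weight is $\Phi(\bx)$ with $\bx\ne\mathbf0$. Otherwise there is an index $u$ such that all members of the other families contain $[t]$, and every member of $\cS_u$ not containing $[t]$ contains $s$. Such members exist by non-triviality. Their traces have the form $[s]-i$ with $i\le t$, since otherwise $s$ could be shifted to a second missing point. Thus $t<s\le k_u$, and
$$\mu_u(\cS_u)\le b_s:=N_u+tW_u(s-1,1).$$
Moreover, every selection from the other families has a common point in $[t+1,s]$. If $r\ge3$, then Lemma \ref{lemtwo} bounds the weight by $b_{t+1}\prod_{v\ne u}N_v'=\Phi(\mathbf e_u)$. If $r=2$, the weight is at most $M$ by Lemma \ref{lemchain}.
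\end{proof}

The next lemma deals with the only obstruction to compressing non-trivial families of partitions. For $r\ge3$ we use an idea from \cite[Section 4]{WL2}, which is to ask whether some $r-1$ of the families intersect more strongly.

\begin{lemma}\label{lemsplit}
Let $V=I\cup J$ be a disjoint union with $|V|=n-t+1$ and $|I|,|J|\ge2$. Let $\Omega_u$ be the family of $(k_u-t+1)$-partitions of $V$ in which every block lies in $I$ or in $J$. If the families $\cG_u\subseteq\Omega_u$ are non-trivial and $r$-cross $1$-intersecting, then $\prod_u|\cG_u|\le M$.
\end{lemma}
\begin{proof}
Fix $i\in I$ and $j\in J$. For $F\in\Omega_u$, let $A$ and $B$ be the blocks containing $i$ and $j$, and let $F^*$ arise by replacing them with $\{i\}$ and $(A\cup B)-i$. This map is injective, because $A=(A\cup B)\cap I$. In particular, $|\Omega_u|\le N_u$.

\medskip\noindent{\bf Case 1.} $r\ge3$.

Call $Q\subseteq[r]$ \emph{good} if $|Q|\ge2$ and every selection from $(\cG_v)_{v\in Q}$ has either two common blocks or a common block avoiding $i$ and $j$. The images of such a selection have two common blocks. So $\prod_{v\in Q}|\cG_v|\le\prod_{v\in Q}N_v'$ by Lemma \ref{lemtwo}. If some $[r]-u$ is good, we are done by \eqref{Mlow}.

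Otherwise, for each $u$, some selection from the other families has exactly one common block $X_u$, and $X_u$ contains $i$ or $j$. Then $X_u$ belongs to every member of $\cG_u$ and to some member of every other family. Put $P=\{u:i\in X_u\}$ and $Q=\{u:j\in X_u\}$. The blocks $X_u$ with $u\in P$ are all equal, because any two of them occur in one partition. If $P\ne\emptyset$, non-triviality gives a member of some family indexed by $Q$ that does not contain this block. Hence $Q\ne\emptyset$, and every selection from $(\cG_v)_{v\in P}$ has a second common block. The same holds with $P$ and $Q$ interchanged. So both sets are non-empty, and each is good if it has at least two elements. As no $[r]-u$ is good, both have at least two elements. Therefore $\prod_u|\cG_u|\le\prod_uN_u'\le M$.

\medskip\noindent{\bf Case 2.} $r=2$.

A block $X\notin\{I,J\}$ belongs to at most $N_u'$ members of $\Omega_u$. To see this, remove $X$ and apply the injection above with new points $i,j\notin X$. Next we show that
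\begin{equation}\label{Omega}
|\Omega_u|\le\tfrac12(N_u+N_u')\le\tfrac7{12}N_u.
\end{equation}
We assign to each $F\in\Omega_u$ one or two $(k_u-t)$-partitions of $V-i$. The first is $F^*\setminus\{\{i\}\}$. If $A\ne\{i\}$, there is a second one, defined as follows.
\begin{itemize}
\item If $B\ne J$, merge $A-i$ with a block $B'\subseteq J$ different from $B$.
\item If $B=J$, take a block $A'\subseteq I$ different from $A$, and replace $A,A',J$ by $A-i+j$ and $A'\cup(J-j)$.
\end{itemize}
Call a block mixed if it meets both $I$ and $J$. In an image of the first kind, only the block containing $j$ can be mixed. In the other two kinds there are, respectively, exactly one mixed block, which avoids $j$, and exactly two mixed blocks. Each image determines $F$. At most $N_u'$ members contain $\{i\}$, so $2|\Omega_u|-N_u'\le N_u$. Finally, $N_u'\le N_u/6$ by \eqref{odds}, and \eqref{Omega} follows.

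All our partitions have at least three blocks. So a partition with the block $I$ and a partition with the block $J$ have no block in common. If every member of $\cG_1$ and $\cG_2$ contained $I$ or $J$, they would all contain the same one, contrary to non-triviality. Hence some $G\in\cG_v$ contains neither. Let $u$ be the other index, and put $p=N_u'/N_u$. Every member of $\cG_u$ contains one of the $k_v-t+1$ blocks of $G$. By \eqref{Omega} and Lemma \ref{lembonf},
$$|\cG_u||\cG_v|\le\min\left\{(k_v-t+1)p,\tfrac7{12}\right\}N_u\cdot\tfrac7{12}N_v\le|\mathcal A(k_u,k_v,t)|\,N_v\le M.\qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.} Consider $\mathcal B(k_u,t)$, or a non-empty $\cK_u(\bx)$ with $x_u\ge1$. For every $j\in[n]$, this family has a member with $k_u-1$ singletons whose remaining block contains $j$. So no block is common to all its members, and $M$ is attained by non-trivial families.

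For the upper bound, take non-trivial families $(\cF_u)$ with maximum product and, subject to this, with maximum $\psi$.

\medskip\noindent{\bf Case 1.} The families are compressed.

Apply Lemma \ref{lemT}; the families $\cS_u$ are non-trivial. In case (i), Lemma \ref{lemsys} finishes the proof. In case (ii), it does so if the system $(\cS_u')$ of Lemma \ref{lemexc} is non-trivial. So assume that all members of $(\cS_u')$ contain a $t$-set $T\subseteq Z$. Then $|\cF_r|\le\binom{k_1}2N_r$. Also $T\subseteq\cap\cS_v$ for all $v\ne r$, so some member of $\cS_r$ does not contain $T$.

Let $Q=\{v\ne r:k_v<k_1\}$. Every selection from $(\cS_v)_{v\in Q}$ has a common point in $Y\setminus T$. Hence
$$\prod_{v\in Q}|\cF_v|\le(k_1-t)\prod_{v\in Q}N_v'.$$
This follows from Lemma \ref{lemtwo} if $|Q|\ge2$ and from the union bound if $|Q|=1$, and it is trivial if $Q=\emptyset$. Put $h=k_1-t-1\ge2$ and $d=n-k_1$. By \eqref{H},
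$$N_1'=\spn{d+h}h\ge h\spn{d+h-1}h\ge h\spn{d+1}2\ge h(k_1^2-1)\ge(k_1-t)\binom{k_1}2.$$
Since $|\cF_u|=1$ whenever $k_u=k_1$, we obtain $\prod_u|\cF_u|\le N_1'N_r\prod_{v\in Q}N_v'\le M$ from \eqref{Mlow}.

\medskip\noindent{\bf Case 2.} The families are not compressed.

Call $i\in[n-1]$ \emph{active} if $C_i$ changes some family. Active points exist, and by the choice of $\psi$, each of them makes the families trivial. Let $I$ be the set of points that do not lie in the last block of any member of any family.

Every active point $i$ lies in $I$. Otherwise, after applying $C_i$, one member has the block $\{i\}$ and another has $i$ in its last block. Then all common blocks avoid $i$ and $n$, so they were common before, and the families are still non-trivial. It follows that no block of a member $F$ contains both a point $i\in I$ and a point $j\notin I$. Indeed, such a block is not the last one, and $j$ is not active. So $F^j$ would be a member with $i$ in its last block.

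Let $i$ be active. For a member $(A,B,R)$ we have $A=(A\cup B)\cap I$. So every fibre has one member, and $C_i$ acts as $F\mapsto F^i$. The new last block is common to all members if and only if both $A$ and $B$ were common. In that case the number of common blocks would not change. Since this number rises to at least $t$, we conclude that the families have exactly $t-1$ common blocks, and that none of these contains $i$ or $n$. This holds for every active $i$. A common block therefore lies in $I$ and is a singleton, since otherwise its points would be active.

Delete these $t-1$ singletons. What remains of $I$ has at least two points, because the block of an active point is not common. Likewise $[n]\setminus I$ has at least two points. Lemma \ref{lemsplit} now gives $\prod_u|\cF_u|\le M$.\hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{thm3}.} Condition \eqref{star} says that $\lambda^{r-1}>t+r$, so the bound follows from Lemma \ref{lemstar}. Suppose that equality holds.

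First let $k_r\ge t+2$. The number $M$ is the weight of a shifted non-trivial system, so Lemma \ref{lemstar} gives $M<\prod_uN_u$. By Theorem \ref{thm2}, all members of the families contain a fixed collection $X$ of $t$ blocks. Then $|\cF_u|\le\spn{n-|\cup X|}{k_u-t}$. Equality in the product forces $X$ to consist of singletons and the families to be the full stars.

Now let $k_r=t+1$. The proof of Theorem \ref{thm1} and Lemma \ref{lemstar} give $|\cF_u|=\spn{n-t}{k_u-t}$ for all $u$. In particular, $\cF_r=\{G\}$ for some $G$. Every member of $\cF_1$ arises by splitting one block of $G$ into $h=k_1-t\ge2$ parts. If $G$ had $c\ge2$ non-singleton blocks, each would have at most $n-t-c+1$ points, and
$$|\cF_1|\le c\spn{n-t-c+1}h<c\,2^{1-c}\spn{n-t}h\le\spn{n-t}h.$$
So $G$ has a set $X$ of $t$ singletons, and $F\cap G=X$ for all $F\in\cF_1$. Hence every member of every family contains $X$, and the families are again the full stars.

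Finally, $3+(t+r)^{1/(r-1)}\le t+5<(t+1)^3$. So $n\ge3k_1\log_2(t+1)$ implies both \eqref{H} and \eqref{star}.\hfill$\square$

\begin{remark}\label{remsharp}
Put $p_u=N_u'/N_u$. Under \eqref{H} we have $p_r\le1/6$, and so
$$\Phi(\mathbf e_r)/\Phi(\mathbf0)=p_1\cdots p_{r-1}\big(1+t(1-p_r)\big)\ge p_1\cdots p_{r-1}(1+5t/6).$$
A random map $[m]\to[h]$ is no more likely to be onto than a random map $[m-1]\to[h-1]$. For $h\ge2$ this gives $\spn{m-1}{h-1}/\spn mh\ge(1-1/h)^{m-1}\ge e^{-(m-1)/(h-1)}$. Thus, if \eqref{H} holds and $k_1=\cdots=k_{r-1}\ge t+2$, the stars are not optimal when
$$n<t+1+\frac{k_1-t-1}{r-1}\ln\left(1+\frac{5t}6\right).$$
For large $t$, this matches the bound on $n-t$ in \eqref{star} up to a constant factor.
\end{remark}

\section{Technical estimates}\label{sec5}
We keep the hypothesis \eqref{H} and the notation $\lambda$, $W_u$, $N_u$, $N_u'$ and $M$. The first lemma refines a double counting argument of Kupavskii \cite{Kup}.

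\begin{lemma}\label{lemodds}
If $a\ge t-1$, $0\le x\le k_1-t$ and $a+x<n$, then $W_u(a,x+1)\ge\lambda W_u(a+1,x)$.
\end{lemma}
\begin{proof}
Put $m=n-a-1$ and $h=k_u-a-1\le k_1-t$. We may assume $h\ge1$. The number $W_u(a+1,x)$ counts the $h$-partitions of an $m$-set in which none of $x$ marked points is a singleton. Take such a partition, a block $B$ of it, and an ordered splitting $(B_1,B_2)$ of $B$ into non-empty parts such that $B_2$ is not a marked singleton. Replace $B$ by $B_1+z$ and $B_2$, where $z$ is a new point. The result is counted by $W_u(a,x+1)$, and it arises at most $h$ times, once for each choice of $B_2$.

By convexity, each starting partition offers at least $\sum_B(2^{|B|}-2)-x\ge h2^{m/h}-2h-x$ choices. Hence
$$W_u(a,x+1)\ge\left(2^{m/h}-2-x/h\right)W_u(a+1,x).$$
Let $y=(k_1-t)/h\ge1$ and $c=(n-k_1)/(k_1-t)\ge2$. Then $m/h\ge1+cy$ and $x/h\le y$. So the factor above is at least $2^{1+cy}-2-y\ge2^{1+c}-3=\lambda$.
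\end{proof}

Since $W_u(a,x)=W_u(a+1,x)+W_u(a,x+1)$, in the range of Lemma \ref{lemodds} we have
\begin{equation}\label{sixth}
W_u(a+1,x)\le\tfrac16W_u(a,x)\qquad\text{and}\qquad W_u(a,x+1)\ge\tfrac56W_u(a,x).
\end{equation}
In the last two lemmas, $r=2$, $k_2\ge t+2$ and $\{u,v\}=\{1,2\}$.

\begin{lemma}\label{lemchain}
For $t+1\le m\le k_u$, let $a_m$ be the number of $F\in\spn{[n]}{k_v}$ such that $\sigma(F)$ contains $[t]$ and meets $[t+1,m]$, and let $b_m=N_u+tW_u(m-1,1)$. Then $a_mb_m\le M$.
\end{lemma}
\begin{proof}
At the two ends we have $a_{t+1}b_{t+1}=\Phi(\mathbf e_u)$ and $a_{k_u}b_{k_u}=|\mathcal A(k_v,k_u,t)||\mathcal B(k_u,t)|$. So it suffices to show, for $t+1<m<k_u$, that $a_mb_m\ge a_{m-1}b_{m-1}$ implies $a_{m+1}b_{m+1}>a_mb_m$. Note that
$$a_m-a_{m-1}=W_v(t+1,m-t-1)\qquad\text{and}\qquad b_{m-1}-b_m=tW_u(m-2,2).$$
Write $a_m=(1+g)a_{m-1}$. Then $0<g\le1$, as $0<a_m-a_{m-1}\le a_{t+1}$. The assumption gives $b_{m-1}-b_m\le gb_m$. By \eqref{sixth},
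$$a_{m+1}-a_m\ge\tfrac56ga_{m-1}\ge\tfrac5{12}ga_m\qquad\text{and}\qquad b_m-b_{m+1}\le\tfrac16gb_m.$$
The conclusion follows from $(1+5g/12)(1-g/6)>1$.
\end{proof}

\begin{lemma}\label{lembonf}
With $p=N_u'/N_u$, we have $|\mathcal A(k_u,k_v,t)|\ge\frac7{12}\min\left\{(k_v-t+1)p,\frac7{12}\right\}N_u$.
\end{lemma}
\begin{proof}
For fixed $d$, the sequence $\spn{d+h}h$, $h\ge1$, is log-concave. This follows by induction from $\spn{d+h}h=\sum_{j=1}^hj\spn{d-1+j}j$, since products and partial sums preserve log-concavity. Hence $\spn{n-t-2}{k_u-t-2}\le p^2N_u$. By the Bonferroni inequality,
$$|\mathcal A(k_u,k_v,t)|\ge\left(jp-\tbinom j2p^2\right)N_u\qquad\text{for }1\le j\le k_v-t.$$
If $(k_v-t)p\le1/2$, take $j=k_v-t\ge2$. The bracket is then at least $p(3j+1)/4\ge\frac7{12}(j+1)p$. Otherwise take $j=\lceil1/(2p)\rceil\le k_v-t$. Since $p\le1/6$ by \eqref{sixth}, we have $1/2\le jp\le2/3$. The bracket is then at least $jp-(jp)^2/2\ge3/8>(7/12)^2$.
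\end{proof}

\end{document}
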